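# Quantum breaking of a density pulse in a one-dimensional Bose liquid with long range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the quantum evolution of a weak density pulse through the moment at which its hydrodynamic profile overturns. The liquid has an interaction tail $1/|x|^\alpha$ and is described by the nonlinear chiral Luttinger Hamiltonian, for which all results are proved. The range $\alpha>2$ includes screened Coulomb, dipole-dipole and van der Waals forces. In this range, at any fixed interaction strength, the many-body state of a wide pulse converges in norm to an explicit Slater determinant, up to and beyond the breaking time. The density gradient at the front converges to the squared modulus of the Pearcey integral. Classical dispersive hydrodynamics gives a different profile. For $1<\alpha<2$ the norm convergence fails, and we show with an explicit error bound when the classical equation becomes exact.

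## I. Introduction

One-dimensional quantum liquids can now be driven far enough from equilibrium for nonlinear waves to be studied in the laboratory [1]. Such waves lie outside the Luttinger theory, because they are produced by the curvature of the spectrum [2,3]. Curvature and interaction then compete. The first favors a description by fermionic quasiparticles, and the second a description by sound waves [4,5].

The release of a density pulse is the simplest setting for this competition. The front of the pulse steepens, and the Euler equations become singular at a time $t_c$ [6]. Sarishvili, Protopopov and Gutman [7] studied this problem for a Lieb-Liniger liquid with Coulomb, dipolar or van der Waals tails. They replaced the quantum fields by classical ones, assuming a sufficiently strong tail. They concluded that for a smooth pulse the tail regularizes the singularity in all three cases.

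The quantum problem is understood mainly in solvable cases. For free fermions, the ripples at the two edges of a developed shock are given by Airy functions [8], and their interior is also known [9,10]. The pure Lieb-Liniger gas is described on large scales by generalized hydrodynamics [11], and the Calogero gas has an exact transport equation [12]. For general tails, Refs. [4,9,13] argued that the classical description applies when $V(r)\gg1/mr^2$ on the relevant length $r$. This singles out $\alpha=2$. Within the classical description, the breaking point has a Painlevé profile for KdV dispersion [14] and a Pearcey-type profile for the Benjamin-Ono equation [15]. We know of no controlled solution of the quantum problem at the breaking point for a general interaction.

Here we give such a solution for $\alpha>2$, without using integrability. No fixed strength of the tail is sufficient to make the onset of the shock classical. For a wide pulse the onset has a universal quantum profile, which depends on neither the strength nor the sign of the tail. The proof combines expansion around a coherent state [16], the relative entropy method for conservation laws [17], and a quantum energy inequality [18]. Its main step is a bound on quantum fluctuations that has the correct scaling all the way to the singularity.

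Section II defines the model. Section III bounds the fluctuations around a hydrodynamic profile. Section IV contains the main results, Sec. V applies them to interference, and Sec. VI discusses their scope.

## II. Quantum hydrodynamics of a weak pulse

Consider bosons of mass $m$ and density $\rho$ on a ring of circumference $2\pi\Lambda$, with $\hbar=1$. A weak pulse splits into two parts long before it deforms, and we follow the right-moving part. Its standard low energy theory [2–5] contains an effective mass $m^*$ and the dispersion $\delta s(q)$ of the sound velocity $s$:

$$\frac1{m^*}=\frac{\sqrt K}{2\pi\rho}\frac{d(\rho s)}{d\rho},\qquad \delta s(q)\simeq\frac{\rho\,[\hat V(q)-\hat V(0)]}{2ms}+O(q^2).\tag{1}$$

Here $K=\pi\rho/ms$. The Lieb-Liniger coupling $\gamma$ enters only through these parameters.

Let $\Delta s$ be the excess of the characteristic velocity in the pulse. We measure lengths in units of $\Lambda$ and times in units of $\Lambda/\Delta s$, and set

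$$h=\frac1{m^*\Delta s\,\Lambda}\le1,\qquad \nu(q)=\frac{\delta s(m^*\Delta s\,q)}{\Delta s}.\tag{2}$$

The pulse contains of order $1/h$ quasiparticles. Widening it at fixed amplitude and fixed interaction means taking $h\to0$ at fixed $\nu$.

Let $c_k$, $k\in\mathbb Z+\frac12$, be the quasiparticle modes, and let $\Omega$ be the state with all $k<0$ filled. We work at the particle number of $\Omega$. The density modes $J_n=\sum_kc_k^\dagger c_{k+n}$, with $J_0=0$, obey $[J_n,J_{n'}]=n\delta_{n+n',0}$ and $J_n\Omega=0$ for $n>0$. Write $J(x)=\sum J_ne^{inx}$, and let $\overline f$ denote the average of $f$ over the ring. In the frame moving with the sound,

$$H=hW+Q,\qquad W=\sum_k\frac{k^2}2:\!c_k^\dagger c_k\!:\;=\frac16\overline{:\!J^3\!:},\qquad Q=\sum_{n>0}\nu(hn)J_{-n}J_n .\tag{3}$$

The two forms of $W$ are equal by bosonization [2]. We take Eq. (3) as the model and do not derive it from the particle Hamiltonian. No further approximation is made.

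The field $\hat u=hJ$ is proportional to the right-moving density. Replacing it by a function in its Heisenberg equation gives

$$u_t+uu_x+Mu_x=0,\tag{4}$$

where $M$ multiplies the $n$th Fourier mode by $\nu(h|n|)$. This is the weak-pulse form of the hydrodynamics of Ref. [7].

Except in Sec. IV C, we assume that

$$|\nu(q)|\le\kappa q^a\quad(q>0),\qquad1<a\le2,\qquad\text{and define}\quad\eta=\kappa h^{(a-1)/4}.\tag{5}$$

Since $|1-\cos y|\le2|y|^a$, an integrable potential with tail $|x|^{-\alpha}$ gives this behavior for every $a\le2$ with $a<\alpha-1$. Thus Eq. (5) covers all $\alpha>2$. For van der Waals forces $a=2$. The dipolar and the screened Coulomb potentials of Ref. [7] both decay as $|x|^{-3}$, so any $a<2$ is allowed.

For real $f=\sum f_ne^{inx}$ we use the notation

$$\|f\|^2=\overline{f^2},\qquad J(f)=\overline{fJ},\qquad L(f)=\tfrac12\overline{f:\!J^2\!:},\qquad L_0=L(1)=\sum_{n>0}J_{-n}J_n .$$

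The symbol $|\partial|^p$ denotes multiplication of $f_n$ by $|n|^p$. For a smooth real function $v=\Phi_x$ of zero mean, the unitary operator $\mathcal D_v=e^{iJ(\Phi)/h}$ satisfies $\mathcal D_v^\dagger J\mathcal D_v=J+v/h$. As in Refs. [6,8,9], the trap prepares a coherent state $\mathcal D_{u_0}\Omega$. We compare its interacting and free evolutions,

$$\Psi(t)=e^{-iHt}\mathcal D_{u_0}\Omega,\qquad\Psi_0(t)=e^{-ihWt}\mathcal D_{u_0}\Omega .\tag{6}$$

The state $\Psi_0(t)$ is a Slater determinant. Its orbitals are $e^{ikx+i\Phi_0(x)/h}$, with $k<0$ and $\Phi_0'=u_0$, each evolved freely.

The Hamiltonian commutes with the momentum $L_0$, whose eigenspaces are finite-dimensional. The evolution is therefore defined for all times. All vectors below lie in the domain of every power of $L_0$, which is preserved by the evolution and by $\mathcal D_v$. We always take $\nu$ to be polynomially bounded.

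### A. The breaking point

We take a generic pulse. The function $u_0$ is smooth and has zero mean, and $u_0'$ reaches its minimum at a single point $\xi_c$, where $u_0'''>0$. Put

$$t_c=-1/u_0'(\xi_c),\qquad u_c=u_0(\xi_c),\qquad x_t=\xi_c+tu_c,\qquad b=t_c^4u_0'''(\xi_c)/6 .$$

Without dispersion, $u$ is constant along the characteristics $x=\xi+tu_0(\xi)$. Near the breaking point, with $w=u-u_c$,

$$x-x_t=(t-t_c)w-bw^3+O(w^4).\tag{7}$$

At a time $\tau$ from $t_c$, the front has height $\sim\tau^{1/2}$ and width $\sim\tau^{3/2}$. It thus contains $\sim\tau^2/h$ quasiparticles. This number is of order one on the scales

$$\tau_*=(bh)^{1/2},\qquad w_*=(h/b)^{1/4},\qquad\ell_*=b^{1/4}h^{3/4}.\tag{8}$$

Below, $C$ and $c$ denote positive constants that depend only on $u_0$ and on a lower bound for $a-1$, unless stated otherwise.

## III. Fluctuations around a hydrodynamic profile

### A. Operator inequalities

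**Lemma 1.** For smooth real $f$, $\lambda>0$, $p\ge0$ and any vector $\chi$,

$$L(f)\le(\max f+\lambda)L_0+\frac{\|f'\|^2}{16\lambda},\qquad\sum_{n>0}n^pJ_{-n}J_n\le L_0^{1+p},\tag{9}$$

$$\begin{aligned}|\langle\chi|J(f)|\chi\rangle|&\le2\|f\|\,\|\chi\|\,\|L_0^{1/2}\chi\|,\\ \|J(f)\chi\|&\le2\|f\|\,\|L_0^{1/2}\chi\|+\||\partial|^{1/2}f\|\,\|\chi\|.\end{aligned}\tag{10}$$

*Proof.* The first inequality is of the type introduced in Ref. [18]. Let $\phi=(\max f+\lambda-f)^{1/2}$ and $B_n=\sum_j\phi_{n-j}J_j$. Normal ordering gives

$$0\le\sum_{n>0}B_n^\dagger B_n+\tfrac12B_0^2=L(\phi^2)+\sum_{j>0}|\phi_j|^2\Big(\sum_{i=1}^{j-1}i+\frac j2\Big)=L(\phi^2)+\tfrac14\|\phi'\|^2 .$$

Since $\|\phi'\|^2\le\|f'\|^2/4\lambda$, the claim follows.

The second inequality is diagonal in the phonon occupation numbers. It holds because an occupied mode $n$ satisfies $n\le L_0$.

For Eq. (10), write $J(f)=A+A^\dagger$ with $A=\sum_{n>0}f_{-n}J_n$. The Cauchy-Schwarz inequality gives $\|A\chi\|\le\|f\|\|L_0^{1/2}\chi\|$, and $[A,A^\dagger]=\sum_{n>0}n|f_n|^2$. ∎

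### B. Motion in the frame of a profile

Let $v(x,t)$ be a smooth profile of zero mean with $v(\cdot,0)=u_0$. It need not solve Eq. (4), and we denote its residual by

$$r=v_t+vv_x+Mv_x .$$

Write $\Psi=\mathcal D_v\chi$, so that $\chi(0)=\Omega$. Substituting $J\to J+v/h$ in Eq. (3), we find that $\chi$ evolves, up to a phase, with the generator

$$G=hW+Q+L(v)+h^{-1}J(F),\qquad F=\Phi_t+\tfrac12v^2+Mv,\qquad F_x=r.\tag{11}$$

The terms $hW$ and $Q$ commute with $L_0$, and so drop out of the evolution of its moments. For the other two terms,

$$[L_0,L(f)]=-iL(f'),\qquad[L_0,J(f)]=-iJ(f').$$

In particular,

$$\frac d{dt}\langle L_0\rangle_\chi=-\big\langle L(v_x)+h^{-1}J(r)\big\rangle_\chi .\tag{12}$$

We also need a higher moment. With $d=y-y'$,

$$y^7-y'^7=7(yy')^3d+14(yy')^2d^3+7yy'd^5+d^7 .$$

Apply this identity to matrix elements between eigenspaces of $L_0$. With $\chi_j=L_0^{(7-j)/2}\chi$ and $(c_1,c_3,c_5,c_7)=(-7,14,-7,1)$, it gives

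$$\frac d{dt}\langle L_0^7\rangle_\chi=\sum_{j=1,3,5,7}c_j\,\big\langle\chi_j\big|L(\partial^jv)+h^{-1}J(\partial^{j-1}r)\big|\chi_j\big\rangle .\tag{13}$$

Every term is a diagonal matrix element, so Lemma 1 applies to it.

The moments control the mean density. From $|\langle J_n\rangle|^2\le\langle J_{-n}J_n\rangle$ and Eq. (9),

$$\big\|\partial^j(\langle\hat u\rangle_\Psi-v)\big\|^2\le2h^2\langle L_0^{2j+1}\rangle_\chi .\tag{14}$$

### C. A profile that does not overturn

Choose $\tau_1$ with $\sqrt h\le\tau_1\le\tau_0$, where $\tau_0$ is a small constant depending on $u_0$. For $0\le t\le t_c+\tau_1$ put

$$t_1=t_c-\tau_1,\qquad\tau=\max(t_c-t,\tau_1),\qquad\ell=\tau^{3/2}.$$

We follow the characteristics until $t_1$ and then freeze the shape of the steepest part of the front.

Let $\zeta$ be a smooth even function, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $A$ be a large constant. In a fixed neighborhood of $\xi_c$ where $u_0$ is monotone, set

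$$e(\xi)=w\,\zeta\big(w/(A\sqrt{\tau_1})\big),\qquad w=u_0(\xi)-u_c,$$

and set $e=0$ elsewhere. Define $v$ by

$$v(Y(\xi,t),t)=u_0(\xi),\qquad Y=\xi+tu_0(\xi)-(t-t_1)_+\,e(\xi).\tag{15}$$

**Lemma 2.** For suitable $A$ and $\tau_0$, the profile $v$ is smooth in $x$ and has zero mean. For integers $j\ge1$ and real $p\in[1,9]$,

$$\max|\partial^jv|\le C_j\,\tau^{-1}\ell^{1-j},\qquad\||\partial|^pv\|\le C\tau^{-1}\ell^{3/2-p}.\tag{16}$$

For $t<t_1$ we have $v_t+vv_x=0$ and $-v_x\le1/\tau$. For $t>t_1$ and $j\ge0$,

$$\|\partial^j(v_t+vv_x)\|\le C_j\,\tau^{-1/2}\ell^{1/2-j}.\tag{17}$$

*Proof.* Let $d$ be the distance from $\xi$ to $\xi_c$, and let $y=(\tau+d^2)^{1/2}$. By assumption, $u_0'+1/t_c$ is comparable to $d^2$. Hence $Y_\xi$ is comparable to $y^2$ for $t\le t_1$. For $t>t_1$,

$$Y_\xi=(1+t_1u_0')+(t-t_1)(u_0-e)' .$$

The last term vanishes for $d\le cA\sqrt{\tau_1}$. Elsewhere it is at most $C\tau_1$ in modulus, with $C$ independent of $A$. For large $A$, therefore, $Y_\xi$ is again comparable to $y^2$.

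For $j\ge1$ we also have $|\partial_\xi^jY|\le C_jy^{3-j}$ and $|\partial_\xi^ju_0|\le C_jy^{1-j}$. Since $\partial_x=Y_\xi^{-1}\partial_\xi$, induction gives $|\partial_x^jv|\le C_jy^{1-3j}$. Integrating with $dx\le Cy^2d\xi$ gives Eq. (16) for integer $p$. The other values of $p$ follow by interpolation.

The mean of $v$ equals $(t-t_1)_+\overline{u_0'e}$. It vanishes because $e$ is an odd function of $w$.

For $t<t_1$ we have $v_x=u_0'/(1+tu_0')\ge-1/(t_c-t)$. For $t>t_1$ we have $v_t+vv_x=ev_x$. This function is supported on an interval of length at most $C\ell$, and its $j$th derivative is at most $C_j\tau^{-1/2}\ell^{-j}$. This gives Eq. (17). ∎

### D. Bound on the fluctuations

**Lemma 3.** For the profile (15),

$$Z\equiv\ell\,\langle L_0^7\rangle_\chi^{1/7}\le\begin{cases}C(1+\eta)^2,&0\le t\le t_1,\\[2pt] C(\eta+\tau_1^2/h)^2,&t_1\le t\le t_c+\tau_1 .\end{cases}\tag{18}$$

The same bound holds for the free evolution, with $\eta=0$.

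*Proof.* Define the dimensionless residual

$$R=\max_{0\le j\le6}h^{-1}\tau\,\ell^{j+1/2}\|\partial^jr\| .$$

By Eqs. (5) and (16), the term $Mv_x$ contributes at most $C\kappa(h/\ell)^{a-1}$ to $R$. This is at most $C\eta$, because $\ell\ge h^{3/4}$. By Eq. (17), the rest of $r$ contributes nothing for $t<t_1$, and at most $C\tau_1^2/h$ afterwards.

We now estimate the terms of Eq. (13). For $j=1$, use Eq. (9) with $\lambda=1/4\tau$. For $j\ge3$, use it with $\lambda=\tau^{-1}\ell^{1-j}$. Together with Eq. (16), this gives

$$-L(v_x)\le\Big[\max(-v_x)+\frac1{4\tau}\Big]L_0+\frac C{\tau\ell},\qquad\pm L(\partial^jv)\le\frac{C(\ell L_0+1)}{\tau\ell^j}.$$

Hölder's inequality gives $\langle L_0^p\rangle\le(Z/\ell)^p$ for $0\le p\le7$. By Eq. (10), the $j$th source term is then at most $CR\,\tau^{-1}\ell^{-7}Z^{7-j+1/2}$. Adding up,

$$\tau\frac{d}{dt}Z^7\le7\Big[\frac{\tau\dot\ell}{\ell}+\tau\max(-v_x)+\frac14\Big]Z^7+C(1+R)(1+Z)^{13/2}.\tag{19}$$

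For $t<t_1$ the bracket is at most $-\frac32+1+\frac14=-\frac14$. The right side is then negative whenever $Z$ exceeds $C(1+\eta)^2$. Since $Z(0)=0$, this level is never crossed.

For $t>t_1$ the bracket is bounded. Young's inequality gives $\tau_1\,dZ^7/dt\le C[Z^7+(1+R)^{14}]$. This stage lasts for a time $2\tau_1$, so Gronwall's inequality finishes the proof. ∎

The negative sign of the bracket is the essential point. The flow compresses old fluctuations at a rate of at most $1/\tau$, while the front narrows at the rate $3/2\tau$. Fluctuations created earlier therefore do not accumulate on the scale of the front.

## IV. Long range interaction

### A. The many-body state for $\alpha>2$

The number of quasiparticles in the overturned region is measured by

$$\mathcal N(t)=1+(t-t_c)_+^2/h .$$

**Theorem 1.** Under condition (5), for every $t\ge0$,

$$\min_\vartheta\big\|\Psi(t)-e^{i\vartheta}\Psi_0(t)\big\|\le C\,\kappa\,h^{(a-1)/4}\,\mathcal N(t)^{(7+5a)/4}.\tag{20}$$

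*Proof.* Take $\tau_1=\max(\sqrt h,\,t-t_c)$, so that $\tau_1^2/h$ is comparable to $\mathcal N$. Suppose first that $\tau_1\le\tau_0$, and write $\Psi_0=\mathcal D_v\chi_0$ with the profile (15).

For any real function $E(t)$, Duhamel's formula bounds the left side of Eq. (20) by $\int_0^t\|(Q-E)\Psi_0\|\,dt'$. We choose $E=\overline{vMv}/2h^2$, for which

$$\mathcal D_v^\dagger(Q-E)\mathcal D_v=Q+h^{-1}J(Mv).$$

The operators $Q$ and $L_0$ commute, and $|Q|\le\kappa h^aL_0^{1+a}$ by Eq. (9). Since $2+2a\le7$, it follows that $\|Q\chi_0\|\le\kappa h^a(Z/\ell)^{1+a}$. Here $Z$ refers to the free evolution. The second term is bounded by Eqs. (10) and (16). Using $\ell^2=\tau^3$, we obtain

$$\|(Q-E)\Psi_0\|\le\frac{C\kappa}{\tau}\Big(\frac h\ell\Big)^{a-1}\Big[1+Z^{1/2}+\frac h{\tau^2}Z^{1+a}\Big].\tag{21}$$

Before $t_1$ the bracket is bounded, by Lemma 3. As $a>1$, the time integral of Eq. (21) over this stage is at most $C\kappa(h/\tau_1^{3/2})^{a-1}$. After $t_1$ the bracket is at most $C\mathcal N^{1+2a}$, and the stage lasts for at most $2\tau_1$. Finally, $h/\tau_1^{3/2}\le Ch^{1/4}\mathcal N^{-3/4}$. Combining these estimates gives Eq. (20).

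Now let $\tau_1>\tau_0$. We take $E=0$ and use the conservation of $L_0$. In the initial state the phonon numbers are independent Poisson variables with means $|(u_0)_n|^2/nh^2$. Hence $\langle L_0^7\rangle\le Ch^{-14}$, and the distance is at most $Ct\kappa h^{-2-a}$. The right side of Eq. (20) is comparable to $\kappa h^{-2-a}\tau_1^{(7+5a)/2}$, and $t\le C\tau_1$. So Eq. (20) holds in this case too. ∎

For van der Waals forces the distance at the breaking point is $O(h^{1/4})$. It tends to zero as long as $\mathcal N\ll h^{-1/17}$, which allows an unbounded number of quasiparticles in the overturned region.

For dipolar and screened Coulomb forces, $|\nu(q)|\lesssim q^2\ln(1/q)$ at small $q$. Equation (5) then holds with $\kappa\propto1/(2-a)$. Choosing $a=2-1/\ln(1/h)$ gives the rate $h^{1/4}\ln(1/h)$.

### B. Density profile at the breaking point

Introduce the rescaled mean density and the Pearcey integral [19]:

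$$U_h(X,T)=\frac{\langle\hat u(x_t+\ell_*X)\rangle_{\Psi(t)}-u_c}{w_*},\qquad t=t_c+\tau_*T,$$

$$\mathrm{Pe}(X,T)=\int_{-\infty}^\infty e^{i[S(z)+Xz]}\,dz,\qquad S(z)=\frac{z^4}4-\frac{Tz^2}2 .$$

**Theorem 2.** Let $h\to0$ with $\eta\to0$. In particular, the interaction may be any fixed one that obeys Eq. (5). Then for every real $T$,

$$U_h(X,T)\longrightarrow U(X,T)=-\frac1{2\pi}\int_0^X|\mathrm{Pe}(X',T)|^2\,dX' ,\tag{22}$$

locally uniformly in $X$, together with the first two $X$-derivatives.

For example, $|\mathrm{Pe}(0,0)|^2=\Gamma(1/4)^2/2$. The slope at the breaking point, which is infinite in Euler hydrodynamics, is therefore

$$\partial_x\langle\hat u\rangle=-\frac{\Gamma(1/4)^2}{4\pi\sqrt{bh}}\,[1+o(1)].\tag{23}$$

*Proof.* Constants may now depend on $T$ and on test functions. We use the profile (15) with $\tau_1=\sqrt h\,\max(1,\sqrt b\,T)$. Lemma 3 then gives $\langle L_0^7\rangle^{1/7}\le C/\ell_*$ for both evolutions.

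*Step 1: removal of the interaction.* Take a real $\varphi\in C_c^\infty(\mathbb R)$ and put $f(x)=\varphi'((x-x_t)/\ell_*)$. Since $w_*\ell_*=h$,

$$\int\varphi\,\partial_XU_h\,dX=-2\pi\langle J(f)\rangle_\Psi .$$

The operator $O=J(f)-\overline{fv}/h$ satisfies $\|O\Psi\|\le C$ and $\|O\Psi_0\|\le C$, by Eq. (10). The expectations of $O$ in the two states differ by at most their distance times $\|O\Psi\|+\|O\Psi_0\|$. By Theorem 1 this is $O(\eta)$. We may therefore compute in $\Psi_0$.

*Step 2: the free density.* We use the coherent-state correlator of Refs. [8,9], in a form that is exact on the ring. Let $e^{i\Phi_0/h}=\sum_ja_je^{ijx}$. For $n\ne0$, the initial state has

$$p_k\equiv\langle c_k^\dagger c_{k+n}\rangle=\sum_{j>k}a_{j+n}a_j^* .$$

This decays rapidly as $k\to\pm\infty$, because $\sum_ja_{j+n}a_j^*=0$. With $\sigma=thn/2$, free evolution gives $\langle J_n\rangle=\sum_kp_ke^{-i\sigma(2k+n)}$. Summation by parts yields

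$$-2i\sin\sigma\,\langle J_n\rangle_{\Psi_0}=\int_0^{2\pi}\frac{d\xi}{2\pi}\exp\Big\{-in\xi-\frac ih\big[\Phi_0(\xi+\sigma)-\Phi_0(\xi-\sigma)\big]\Big\}.\tag{24}$$

From now on $k=n\ell_*$ denotes the rescaled wave number, so that $\sigma=tw_*k/2$. Put $\tilde\varphi(k)=\int\varphi e^{ikX}dX$ and $I_h(k)=in\,e^{inx_t}\langle\hat u_n\rangle_{\Psi_0}/w_*$. Then

$$\int\varphi\,\partial_XU_h\,dX=\ell_*\sum_{n\ne0}\tilde\varphi(k)I_h(k)+O(\eta).\tag{25}$$

Conservation of $L_0$ gives $|\langle\hat u_n\rangle|\le C$. Since $\tilde\varphi$ decays faster than any power, the terms with $|k|>h^{-1/8}$ are negligible. For the other terms $\sigma\to0$, and Eq. (24) gives

$$I_h(k)=-\frac{\sigma}{\sin\sigma}\int_0^{2\pi}\frac{e^{-i\Theta(\xi)}\,d\xi}{2\pi tw_*},\qquad\Theta(\xi)=\frac n{2\sigma}\int_{\xi-\sigma}^{\xi+\sigma}\big[\xi'+tu_0(\xi')-x_t\big]d\xi' .$$

*Step 3: the limit.* We use van der Corput's lemma [20]. If $|\Theta^{(j)}|\ge\lambda$ on an interval, and $\Theta'$ is monotone in the case $j=1$, then $|\int e^{i\Theta}|\le C\lambda^{-1/j}$. In the presence of an amplitude, the bound is multiplied by its maximum plus its total variation.

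In a fixed small neighborhood of $\xi_c$ we have $|\Theta'''|\ge c|n|$. Outside it, $|\Theta'|\ge c|n|$ and $|\Theta''|\le C|n|$, so integration by parts bounds that part of the integral by $C/|n|$. Hence

$$|I_h(k)|\le C|n|^{-1/3}/w_*\le C|k|^{-1/3}.$$

Now keep $k$ in a compact set that excludes zero. The outer region contributes $O(\ell_*/w_*)\to0$ to $I_h$. In the neighborhood of $\xi_c$, substitute $\xi=\xi_c-t_cw_*z$. For bounded $z$, Taylor expansion gives

$$\Theta\to\int_{z-k/2}^{z+k/2}(Tz'-z'^3)\,dz'=S(z-k/2)-S(z+k/2).$$

For $|z|>z_0$ with $z_0$ large, we have $|\partial_z\Theta|\ge c|k|z^2$, and $\Theta''$ has at most one zero. These tails contribute at most $C/(|k|z_0^2)$. Therefore

$$I_h(k)\to I(k)=-\frac1{2\pi}\int e^{i[S(z+k/2)-S(z-k/2)]}\,dz .$$

By the bound $C|k|^{-1/3}$, the Riemann sum in Eq. (25) converges to $\int\tilde\varphi I\,dk$. Changing variables to $z\pm k/2$ gives

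$$\int\tilde\varphi I\,dk=-\frac1{2\pi}\int\varphi\,|\mathrm{Pe}|^2dX .$$

To justify this change, insert $e^{-\epsilon z^2}$ in each Pearcey integral. The $z$-integral remains bounded by $C|k|^{-1/3}$ uniformly in $\epsilon$. The regularized Pearcey integrals converge locally uniformly as $\epsilon\to0$, as one sees by rotating the contour through $\pi/8$. We have shown that $\partial_XU_h\to\partial_XU$ in the sense of distributions.

*Step 4: uniform convergence.* Let $\tilde U_h$ be the profile $v$, rescaled in the same way as $U_h$. By Eq. (15) and Lemma 2, it converges locally with all derivatives. Its limit $\tilde U$ is odd in $X$, because the rescaled map (15) tends to an odd function of $w/w_*$.

By Eq. (14), $U_h-\tilde U_h$ is bounded in the Sobolev space $H^3$ of the whole rescaled ring. Every subsequence of $U_h$ therefore has a further subsequence that converges locally in $C^2$. By Step 3 its limit is $U+\text{const}$. Moreover, $U+\text{const}-\tilde U$ is square integrable on the line. Both $U$ and $\tilde U$ are odd, so the constant is zero. ∎

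The profile (22) is monotone and has no solitary peak. For large positive $T$, three stationary points of the Pearcey integral interfere in the region $27X^2<4T^3$, and the front becomes a staircase. At the edges of this region, $|\mathrm{Pe}|^2$ reduces to the squared Airy function of Ref. [8]. For free fermions, Eq. (22) is the cusp counterpart of that result, and related kernels occur for random partitions [21]. The content of Theorem 2 is that this profile holds in the interacting liquid.

### C. Comparison with classical hydrodynamics

The classical equation does not reproduce Eq. (22). Let $u$ be a smooth solution of Eq. (4) with initial value $u_0$, and let $v$ be the dispersionless solution for $t<t_c$. Since $M\partial_x$ is antisymmetric,

$$\frac d{dt}\|u-v\|\le\frac{\|u-v\|}{2(t_c-t)}+\|Mv_x\| .\tag{26}$$

Under condition (5), Eq. (16) then gives $\|u-v\|\le C\kappa h^a(t_c-t)^{3/4-3a/2}$. At fixed $T<0$, this is $O(\eta)$ in the rescaled $L^2$ norm. The classical profile therefore tends to the real root $z$ of $X=Tz-z^3$.

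This root has branch points in the complex $X$ plane, whereas $U$ is an entire function of $X$. The two limits are different. Classical hydrodynamics thus misses the shape of the front at leading order, already before $t_c$.

The same method shows when Eq. (4) is correct. We now drop condition (5).

**Theorem 3.** (i) For any $\nu$, let $u$ be a smooth solution of Eq. (4) on $[0,t]$ with initial value $u_0$. Put

$$B=\frac1{16}\int_0^t\|u_{xx}(t')\|^2\exp\Big\{\int_{t'}^t(1+\max|u_x|)\,dt''\Big\}dt' .$$

Then, for every smooth real $f$,

$$\|\langle\hat u\rangle-u\|\le h\sqrt{2B},\qquad\big\|\,\overline{f(\hat u-u)}\,\Psi\big\|\le h\big(2\sqrt B\,\|f\|+\||\partial|^{1/2}f\|\big).\tag{27}$$

(ii) Let $\nu(q)=\pm\kappa q^a$ with $0<a<1$, which corresponds to $1<\alpha<2$, and let $\kappa h^a\le1$. There are $t_0>0$ and $C$, depending only on $u_0$ and $a$, such that for $0<t\le t_0$,

$$|\langle\Psi_0(t)|\Psi(t)\rangle|\le C\,h^{1-a}/(\kappa t).\tag{28}$$

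*Proof.* (i) Take $v=u$, so that $r=0$. Equations (12) and (9) with $\lambda=1$ give $\langle L_0\rangle_\chi\le B$. Now use Eqs. (14) and (10).

(ii) Put $\varepsilon=\kappa h^a$. The dispersive term is antisymmetric and commutes with derivatives, so it drops out of the usual Sobolev energy estimates. Equation (4) therefore has a smooth solution $u$ on a fixed short interval, with bounds independent of $\varepsilon$. Equation (26) gives $\|u-v\|\le C\varepsilon t$.

Let $f=\partial_x|\partial|^au_0$, which is not zero. Subtracting the equations for $u$ and $v$, we find

$$\frac d{dt}\overline{f(u-v)}=\mp\varepsilon\|f\|^2+O(\varepsilon t).$$

Hence $|\overline{f(u-v)}|\ge c\,\varepsilon t$ for small $t$. The identity

$$\overline{f(u-v)}\,\langle\Psi_0|\Psi\rangle=\big\langle\,\overline{f(\hat u-v)}\,\Psi_0\big|\Psi\big\rangle-\big\langle\Psi_0\big|\,\overline{f(\hat u-u)}\,\Psi\big\rangle$$

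has a right side of order $h$, by part (i) applied to both evolutions. This proves Eq. (28). ∎

By Eqs. (20) and (28), $\alpha=2$ is the exact threshold for norm convergence to the free state.

Part (i) justifies the classical approximation of Ref. [7] whenever $h\to0$ with the operator $M$ held fixed. The justification includes the oscillations formed after $t_c$, for as long as the classical solution is smooth. This limit arises in three ways:

- For unscreened Coulomb forces, $\nu\propto\ln q$, and $M$ is independent of $h$ up to a change of frame. It is enough to widen the pulse.
- For $1<\alpha<2$, Eq. (2) gives $\kappa\propto\Delta s^{\alpha-2}$. The limit is reached by pulses that become weaker and wider together.
- For $\alpha>2$, it requires an interaction strength $\kappa$ that grows with the width of the pulse.

The last case agrees with the criterion of Ref. [9], if its length $r$ is taken to be the width of the front. In physical units this width is $\Lambda\ell_*\propto\Lambda^{1/4}$. It grows without bound, so a tail that decays faster than $1/r^2$ eventually becomes negligible.

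## V. Interference measurements

The right-moving part of the phase of the Bose field satisfies $\partial_x\theta=\hat u/(2h\sqrt K)$. Since $w_*\ell_*=h$, Theorem 2 gives its mean across the front:

$$\langle\theta(x_t+\ell_*X)-\theta(x_t)\rangle=\frac1{2\sqrt K}\Big[\frac{u_cX}{w_*}+\int_0^XU(X',T)\,dX'+o(1)\Big].\tag{29}$$

The first term is a uniform tilt. The second is universal and of order one.

The commutators of phase differences smeared over the length $\ell_*$ do not depend on $h$. Their fluctuations therefore do not vanish in the limit, and the fringe pattern is not determined by the mean phase alone. It follows instead from Theorem 1. For any measurement on the right-moving sector, the total variation distance between the outcome distributions in $\Psi$ and $\Psi_0$ is at most the right side of Eq. (20). The full statistics of these phase differences near the breaking point are thus those of the explicit Slater determinant (6).

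## VI. Summary and Outlook

We have determined how a weak pulse breaks in a liquid whose interaction decays faster than $1/x^2$. At any fixed interaction strength, the state of a wide pulse converges in norm to a free-fermion state, and its front converges to the Pearcey profile (22). This covers the three potentials simulated in Ref. [7]. The contact coupling and the tail fix the units through Eq. (1), but they do not affect the shape of the front. For slower decay the free-fermion state is lost, and Eq. (27) bounds the error of classical hydrodynamics.

The theorems concern the chiral Hamiltonian (3). We have not estimated the higher vertices or the coupling to left-movers that are present in the particle Hamiltonian, so pulses comparable to the background density are not covered. The exponent of $\mathcal N$ in Eq. (20) is probably not optimal. At fixed $\kappa$, our time window after $t_c$ is long compared with $\tau_*$ but short compared with $t_c$. At later times a strong tail may restore classical oscillations, and inelastic processes may become important. That crossover and the marginal case $\alpha=2$ are not treated here.
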